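\documentclass[prd,onecolumn,11pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{A complete $f(R)$ cosmology from the renormalisation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $f(R)$ model obtained by renormalisation group (RG) improvement of the Einstein--Hilbert action coupled to massive matter. Numerical studies of the full flow have found either a history joining two de Sitter eras, with fluctuations that are far too large, or an inflationary stage with the observed amplitude. We prove that one model can have both. The cut-off identification is extended to negative curvature, as reheating requires. Under explicit conditions on the particle spectrum, the RG trajectory then reaches an ultraviolet fixed point, $f$ is convex at every curvature, and there are exactly two de Sitter points. They are joined by a solution of bounded curvature, whose inflationary stage can be normalised to the observed amplitude and gives $n_s\simeq0.965$, $r\simeq0.0035$. With its physical masses, the Standard Model alone gives a tachyonic scalaron at late times. Adding massless fermions removes the instability. We also prove that an excess of bosons makes the tensor spectrum too large for every value of the identification parameter.
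\end{abstract}

\maketitle

\section{Introduction}

General Relativity with a small cosmological constant describes the expansion of the Universe from nucleosynthesis to the present, but it has no mechanism for an earlier, transient period of acceleration. The most economical remedy is a term quadratic in the Ricci scalar \cite{Star}, the simplest example of $f(R)$ gravity \cite{DeFelice}. One would like to obtain such a term, and the rest of the cosmological history with it, from quantum gravity.

In the Asymptotic Safety scenario \cite{Weinberg,Reuter}, Newton's $G$ and the cosmological constant $\Lambda$ depend on a renormalisation group (RG) scale $k$, and their dimensionless versions approach a fixed point in the ultraviolet (UV). Hindmarsh and Saltas \cite{HS} inserted the identification
\be
k^2=\rho R \label{old}
\ee
into the Einstein--Hilbert action of pure gravity (see also \cite{Bonanno}). For $0.9\lesssim\rho\lesssim1.1$ they found numerically an unstable de Sitter era in the UV, connected through radiation and matter domination to a stable one in the infrared (IR). The primordial spectra, however, were too large by more than seven orders of magnitude. They asked whether matter could reconcile the early and the late Universe.

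Bonanno, Platania and Saueressig \cite{BPS} linearised gravity--matter flows about the UV fixed point. They showed that a negative fixed-point value of the cosmological constant gives the right amplitude for $\rho\sim10^5$ (see also \cite{Platania}). The work closest to ours is that of Ohta \cite{Ohta}, who integrated the nonlinear flow numerically with Standard Model field content. He found that inflation occurs near the Gaussian fixed point, where the excess of fermions induces an $R^2$ coefficient proportional to $\rho^2$, and that $\rho\simeq1.16\times10^5$ fits the amplitude. We take this mechanism from these papers. A fermion excess has also been found necessary for inflation in an induced-gravity model \cite{Symm}. A different route, which we do not follow, is to include an independent $R^2$ coupling \cite{CRS,Gubitosi,Campani}.

These results repair the amplitude without recovering the history of Ref.~\cite{HS}. The calculation of Ref.~\cite{Ohta} has massless fields, no cosmological constant in the IR and only positive curvature. It starts from a chosen point on the plateau and stops when acceleration ends. Two obstacles lie beyond that point: $R$ changes sign during reheating, and the fermions responsible for the mechanism decouple below their masses.

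In this paper we deal with both obstacles and establish the following.
\begin{enumerate}
\item Under the conditions (\ref{C1})--(\ref{C3}) below, the trajectory with the measured $G$ and $\Lambda$ reaches a UV fixed point, and the improved action has $f_{RR}>0$ for all real $R$.
\item There are then exactly two de Sitter points, joined by a solution of bounded curvature. The conditions allow the observed amplitude.
\item The Standard Model with physical masses has $f_{RR}<0$ today at the required $\rho$. Extensions by massless fermions satisfy all the conditions.
\item For massless matter with an excess of bosons, in the range (\ref{bosons}), no $\rho>0$ gives acceptable slow-roll inflation. Refs.~\cite{HS,Ohta} reached this conclusion for pure gravity from limits and samples of $\rho$.
\end{enumerate}
The proofs are analytic and use the nonlinear beta functions. We set $\hbar$ and the speed of light to one, and write $M=(8\pi G_0)^{-1/2}$, where $G_0$ is the measured Newton constant.

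\section{RG flow with massive matter}

We use the Einstein--Hilbert truncation with free, minimally coupled matter, in de Donder gauge and with the optimised type II cut-off \cite{Litim,CPR}. The beta functions are those of Ref.~\cite{DEP}, Eqs.~(21) and (22), in the single-metric approximation. That is, the graviton anomalous dimension is $\eta_N=d\ln G/d\ln k$ and the other anomalous dimensions vanish. With $K=k^2$, $g=GK$ and $\lambda=\Lambda/K$, define
\be
W=\frac1G,\quad V=\frac\Lambda G,\quad \gamma=\frac{g}{12\pi},\quad \ell=-2\lambda,\quad y=\frac1{1+\ell},\quad p=-\frac{\eta_N}2 .
\ee
The flow then reads
\begin{gather}
\frac{dW}{dK}=\frac{a}{12\pi},\qquad \frac{dV}{dK}=-\frac{Kb}{8\pi},\qquad p=\gamma a, \label{flow}\\
a=13(2+p)y+c_K,\qquad b=\nu_K+10-\tfrac{10}3(3+p)y . \label{ab}
\end{gather}
Matter enters through
\be
\nu_K=-2+\sum_i\frac{\nu_iK}{K+m_i^2},\qquad c_K=20+\sum_i\frac{c_iK}{K+m_i^2},
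\ee
where $(\nu_i,c_i)$ is $(-1,-1)$ for a real scalar, $(2,-1)$ for a Weyl fermion and $(-2,4)$ for a vector. Ref.~\cite{DEP} has $m_i=0$. The threshold factors follow because, on the support of the cut-off, the regulated inverse propagator is $K+m_i^2$ instead of $K$. A massive vector counts as a vector and a scalar of the same mass, as in Feynman gauge.

We write $\nu$ and $c$ for the limits of $\nu_K$ and $c_K$ as $K\to\infty$. Thus $\nu$ is the number of fermionic minus bosonic degrees of freedom, including the graviton. Pure gravity has $(\nu,c)=(-2,20)$ and the Standard Model has $(60,19)$.

Solving for $a$ gives $a=j(26y+c_K)$ with $j=(1-13\gamma y)^{-1}$. We work in the regular region $\ell>-1$, $13\gamma y<1$. Whenever $c_K\ge0$ we have $p\ge13\gamma y(2+p)>0$, and therefore
\be
13\gamma y\le\frac p{2+p},\qquad j-1=13\gamma yj\le\frac p2 . \label{j}
\ee

A prime will denote $d/d\ln K$. In terms of $q=-16\pi V/K^2$, Eq.~(\ref{flow}) gives
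\begin{gather}
\gamma'=\gamma(1-p),\qquad q'=2(b-q),\qquad \ell=\tfrac32\gamma q, \label{gq}\\
\ell'=3\gamma b-(1+p)\ell=\tfrac32\gamma\left[(1-p)b+(1+p)(b-q)\right]. \label{ell}
\end{gather}
Finally, put $u=-y'=y^2\ell'$ and $v=yp(1-p)$. Differentiating (\ref{ab}) with $p'=p(1-p)+\gamma a'$, we find
\be
a'=j\left[13v-13(2+p)u+c_K'\right],\qquad
b'=\nu_K'+\tfrac{10}3\left[(3+p)u-v-\gamma ya'\right]. \label{dab}
\ee

\section{Scale identification at all curvatures}

After inflation the scalaron oscillates and $R$ takes both signs, so a complete $f(R)$ model must be regular at $R\le0$ \cite{ABS}. The identification (\ref{old}) is not. For $\Lambda_0>0$ it fails even before $R$ vanishes, when the flow meets its singularity near $\lambda=1/2$. We replace it by
\be
K=\rho\sqrt{R^2+(4\Lambda_0)^2}, \label{new}
\ee
and impose the measured values $G=G_0=1/W_0$ and $\Lambda=\Lambda_0>0$ at the lowest scale, $K_0=4\rho\Lambda_0$. This prescription is covariant, has no new parameter, and reduces to (\ref{old}) for $R\gg\Lambda_0$.

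The gravitational Lagrangian is $f/16\pi$, with $f=RW-2V$. Let $\sigma=\rho R/K$, so that $dK/dR=\rho\sigma$ and $d\sigma/dR=\rho(1-\sigma^2)/K$. Then
\begin{align}
f_R&=W\left[1+\sigma^2p+3\rho\sigma\gamma b\right], \label{fR}\\
f_{RR}&=\frac{\rho^2}{4\pi}\left[b+\sigma^2b'+\frac{\sigma(3-\sigma^2)a+\sigma^3a'}{3\rho}\right]. \label{fRR}
\end{align}
Constant-curvature vacua are the zeros of $D=2f-Rf_R$. We have $D(0)=-4\Lambda_0W_0$ and
\be
D_R=f_R-Rf_{RR}=W\left[1-p+(1-\sigma^2)^2p-\gamma\sigma^3(3\rho b'+\sigma a')\right]. \label{DR}
\ee
Eqs.~(\ref{fR})--(\ref{DR}) also hold for the identification (\ref{old}), with $\sigma=1$.

We measure the scale by $x=G_0K/12\pi$, so that $W\gamma=W_0x$. Its smallest value is $x_0=\rho G_0\Lambda_0/3\pi$. With $w_i=\max(|\nu_i|,|c_i|)$, define
\be
n=50+\sum_iw_i,\qquad \mu=\frac{G_0}{12\pi}\sum_iw_im_i^2 .
\ee
The threshold factors then obey
\be
|\nu_K-\nu|,\ |c_K-c|,\ |\nu_K'|,\ |c_K'|\le\frac\mu x,\qquad |\nu_K'|,\ |c_K'|\le\frac{n-50}4 . \label{thr}
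\ee
Our conditions on the model are
\begin{gather}
\rho\ge100\,n,\qquad x_0\le\rho^{-5},\qquad \mu\le\rho^{-5}, \label{C1}\\
c\ge1,\qquad \nu\ge c+29, \label{C2}\\
\hat\nu(K)\equiv\frac{d(K\nu_K)}{dK}=-2+\sum_i\nu_i\left[1-\frac{m_i^4}{(K+m_i^2)^2}\right]\ge1\quad\text{for all }K>0. \label{C3}
\end{gather}
The first says that $\rho$ is large and that $\Lambda_0$ and the masses are far below the Planck scale. For Standard Model masses and $\rho\sim10^5$ it holds easily, since $n\simeq200$, $x_0\sim10^{-118}$ and $\mu\sim10^{-34}$. The second restricts the field content in the UV. The third asks for an excess of fermions at every scale. Together, (\ref{C1}) and (\ref{C2}) imply $30\le\nu<n$ and $\rho\ge8200$.

\section{Stability at low and high curvature}

A viable $f(R)$ model needs $f_R>0$, so that the graviton is not a ghost, and $f_{RR}>0$, so that the scalaron is not a tachyon in the General Relativity regime \cite{DK,DeFelice}. We examine separately the scales below and above $x_a=\rho^{-2}$.

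\subsection{The threshold regime}\label{low}

In this subsection $x_0\le x\le x_a$, and the estimates use only (\ref{C1}). Note that $nx\le0.01/\rho$. As long as $|\ell|\le1/\rho$ and $W\ge W_0/2$, Eq.~(\ref{ab}) gives $|a|,|b|\le n$. Integrating (\ref{flow}), we obtain
\be
\left|\frac W{W_0}-1\right|\le nx,\qquad |\ell|\le\frac{W_0}W\left(\frac1{2\rho}+\frac32nx\right)<\frac{0.52}\rho . \label{lowW}
\ee
These bounds are stronger than the two assumed, so they hold on the whole interval. They imply $|p|<0.011/\rho$ and, by (\ref{ell}), $|u|<0.6/\rho$. Eqs.~(\ref{ab}), (\ref{dab}) and (\ref{thr}) now give
\be
|b-\nu_K|\le\frac6\rho,\qquad |a'|\le n,\qquad |b'-\nu_K'|\le\frac7\rho,\qquad |b'|\le\frac n4 . \label{lowb}
\ee
Substituting in (\ref{fRR}) and (\ref{DR}), and using $\hat\nu=\nu_K+\nu_K'$, we find for either sign of $R$
\begin{gather}
\left|\frac{4\pi}{\rho^2}f_{RR}-\left[\sigma^2\hat\nu+(1-\sigma^2)\nu_K\right]\right|\le\frac{n+13}\rho<0.02, \label{lowf}\\
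\left|\frac{D_R}{W_0}-1\right|\le\rho nx\le0.01 . \label{lowD}
\end{gather}
Since $\nu_K$ is the mean of $\hat\nu$ over $(0,K)$, condition (\ref{C3}) gives $4\pi f_{RR}/\rho^2>0.98$ throughout this regime.

Eq.~(\ref{lowf}) also shows that a condition of this kind is necessary. At the present curvature, $k\sim10^{-30}\,$eV for $\rho\sim10^5$. The graviton and the photon contribute $-4$ to $\nu_K$ and $\hat\nu$ there. Oscillation data allow at most one neutrino to be so light, and it contributes at most $+2$. Hence \emph{the Standard Model with physical masses has $f_{RR}<0$ today}. The scalaron mass squared, $D_R/3f_{RR}$, is negative and of order $M^2/\rho^2$. This holds for the identification (\ref{old}) as well, and it cannot be seen in a massless flow.

Massless singlet fermions restore (\ref{C3}). The bracket in (\ref{C3}) decreases with $m_i$, so each massive bosonic degree of freedom is compensated by a lighter fermionic one. The ten degrees of freedom of the weak gauge bosons and the Higgs boson are compensated by the twelve of the bottom quark. We will use two examples.
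\begin{itemize}
\item[(A)] Confinement is modelled by a gluon threshold above the up and down quark masses, so that these quarks compensate the gluons. Three massless Weyl fermions are added. Then $\hat\nu\ge2$ and $(\nu,c,n)=(66,16,198)$.
\item[(B)] The gluons are kept massless and eleven massless Weyl fermions are added. Then $\hat\nu\ge2$ and $(\nu,c,n)=(82,8,214)$.
\end{itemize}
Both satisfy (\ref{C2}) and (\ref{C3}).

\subsection{From the thresholds to the fixed point}\label{high}

We now assume (\ref{C1}) and (\ref{C2}) and take $x\ge x_a$, where $c_K>0$. The argument rests on the five inequalities
\be
\begin{gathered}
a<\nu-2,\qquad b>\nu-0.001,\qquad q>\nu-0.001,\\
b-q>-0.002\,(x_a/x)^2,\qquad W(1-p)>0.999\,W_0 .
\end{gathered}\label{boot}
\ee
We first check them at $x_a$. Integrating the equation for $V$ gives
\be
q=\frac2{x^2}\int_{x_0}^x\tilde x\,b\,d\tilde x-\frac{x_0}{3\rho x^2}.
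\ee
Below $x_a$ we have $|b-\nu|\le6/\rho+\mu/x$, so at $x_a$ both $b$ and $q$ lie within $7/\rho<0.001$ of $\nu$. Also $a<26.01+c$ there, and the last inequality follows from (\ref{lowW}).

Suppose now that (\ref{boot}) holds up to some $x$. Then $0<p<1$, $y<1$, $q<\nu+10.01$ and $W<1.001\,W_0(1+\nu x)$. Using $1/(\gamma y)=1/\gamma+3q/2$ and $\nu\ge30$, we get
\be
1-p>\frac{0.998}{1+\nu x},\qquad \gamma y>\frac x{1.001(1+3\nu x)} . \label{gy}
\ee
The first of these shows that the term $(1+p)(b-q)$ in (\ref{ell}) exceeds $-2\times10^{-4}(1-p)b$. Together with $(1-p)/\gamma>0.999/x$, this gives
\be
u>1.499\,y^2\gamma b(1-p)>\frac{1.49\,\nu x}{(1+3\nu x)^2}. \label{u}
\ee
In particular $xu>44\rho^{-4}$, so that $|\nu_K'|,|c_K'|\le\mu/x<10^{-5}u$. The function $v$ is also controlled by $u$:
\be
0<v=y^2\gamma(1-p)\left(a+\tfrac32pq\right)\le y^2\gamma b(1-p)\left(1+\tfrac32p\right)<(0.67+p)\,u .
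\ee
We insert these bounds in (\ref{dab}), first in $a'$ and then in $b'$, and use (\ref{j}). The result is
\be
-59\,u<a'<0,\qquad 7.7\,u<b'<(10.01+8.4\,p)\,u . \label{mono}
\ee

These signs prevent any of the inequalities (\ref{boot}) from being saturated. The function $a$ decreases, $b$ increases, and $q$ relaxes towards $b$ by (\ref{gq}). For the last two,
\be
\left[x^2(b-q)\right]'=x^2b'>0,\qquad \left[W(1-p)\right]'=-W_0xa'>0 .
\ee
Moreover $\gamma<1/a<1/c_K$, $\ell=3\gamma q/2$ is positive and bounded, and $13\gamma y<1/3$. The solution therefore stays away from all singularities, and (\ref{boot})--(\ref{mono}) hold for every $x\ge x_a$. Since $\gamma$ and $\ell$ increase and are bounded, they converge. Their limit is a zero of the massless beta functions with $g>0$, so the trajectory is asymptotically safe.

Finally, $0<a<b$ and $|a'|<8b'$, so (\ref{fRR}) gives
\be
\left|\frac{4\pi f_{RR}}{\rho^2(b+\sigma^2b')}-1\right|\le\frac3\rho . \label{highf}
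\ee
Combining the two regimes, we conclude that \emph{under (\ref{C1})--(\ref{C3}), $f$ is smooth and $f_{RR}>0.98\,\rho^2/4\pi$ on the whole real line}.

\section{Cosmological evolution}

Conditions (\ref{C1})--(\ref{C3}) are assumed in Sections \ref{einstein}--\ref{spectra}.

\subsection{The Einstein frame potential}\label{einstein}

The canonical scalaron and its potential are \cite{DeFelice}
\be
\Phi=\sqrt{\frac32}\,M\ln(G_0f_R),\qquad U=\frac{Rf_R-f}{16\pi G_0^2f_R^2},\qquad \frac{dU}{dR}=\frac{f_{RR}\,D}{16\pi G_0^2f_R^3}. \label{U}
\ee
Since $f_R(0)=W_0$ and $f_{RR}$ has a positive lower bound, $f_R$ vanishes at a single curvature $R_-<0$, and $\Phi$ maps $(R_-,\infty)$ onto the real line. By convexity, $Rf_R-f$ has its minimum $2\Lambda_0W_0$ at $R=0$. Thus $U>0$, and $U\to\infty$ as $\Phi\to-\infty$. No solution of bounded energy can reach the ghost region $f_R\le0$.

With $s=D/(Rf_R-f)$, the slow-roll parameters and the number of e-folds of any $f(R)$ model are
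\be
\epsilon_V=\frac{s^2}3,\qquad \eta_V=\frac23\left[\frac{(2+s)D_R}{Rf_{RR}}-2s\right],\qquad N=\frac32\int\frac{d\ln f_R}s . \label{sr}
\ee

\subsection{Counting the de Sitter solutions}

For $R\le0$ we have $D_R>0$, by (\ref{lowD}) when $x\le x_a$ and by (\ref{DR}) and (\ref{mono}) otherwise. Since $D(0)<0$, there is no vacuum with $R\le0$.

For $R>0$, let $R_1$ be the curvature at which $x$ equals
\be
x_1=\frac1{5\sqrt{\rho\nu}}.
\ee
Note that $x_1>x_a$ and $\nu x_1\le1/50$.

Consider first $x_a\le x\le x_1$. Here $\gamma<1.002\,x$, $p<0.021$ and
\be
b<\nu_K+10\,\ell<\nu+0.001+20.1\,\nu x . \label{bup}
\ee
Hence $u<\frac32\gamma(2b-q)<1.55\,\nu x$, and (\ref{mono}) and (\ref{DR}) give
\be
b'<16\,\nu x,\qquad D_R>W_0\left(0.999-48\rho\nu x^2\right). \label{Dlow}
\ee
We combine this with (\ref{lowD}) and with $(x/x_1)^2\le(x_0/x_1)^2+(R/R_1)^2$. On the whole interval $0\le R\le R_1$,
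\be
D_R\ge W_0\left[0.99-1.92\,(R/R_1)^2\right],\qquad D\ge W_0\left(0.35R-4\Lambda_0\right).
\ee
Any zero of $D$ in this interval thus lies below $12\Lambda_0$, where (\ref{lowD}) applies. There is exactly one, $R_{\rm IR}$, and $D_R>0$ at it.

For an upper bound, take any $x\ge x_a$. Since $1-\sigma^2=(x_0/x)^2$, the term $W(1-\sigma^2)^2p$ in (\ref{DR}) is at most $\nu x_0W_0$. Also $3\rho b'+\sigma a'>7.7(3\rho-8)u$. The first inequality in (\ref{u}), together with (\ref{gy}), then yields
\be
D_R<W(1-p)\left[1.001-\frac{34\,\rho\nu x^2}{(1+3\nu x)^2}\right]. \label{Dup}
\ee
For $x\ge x_1$ the fraction exceeds $1.21$, so $D_R<-0.2\,W_0$ all the way to infinite curvature. Eqs.~(\ref{lowD}) and (\ref{Dup}) also give $D(R_1)<1.03\,W_0R_1$. As $D(R_1)>0$, there is exactly one further zero, $R_{\rm UV}$.

To summarise, \emph{the model has exactly two de Sitter points}, and they satisfy
\be
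\left|\frac{R_{\rm IR}}{4\Lambda_0}-1\right|\le2\rho nx_0,\qquad R_1<R_{\rm UV}<6.2\,R_1 .
\ee
By (\ref{U}), the first is a nondegenerate minimum of $U$ and the second a nondegenerate maximum. At the maximum $g<50/\sqrt{\rho\nu}$, which is below $0.02$ for the parameters of Section \ref{spectra}. The unstable de Sitter era therefore lies at weak coupling, and the infinite sequence of de Sitter points found for pure gravity \cite{HS,Bonanno} is absent.

\subsection{Evolution between the de Sitter points}

We take a spatially flat universe in the Einstein frame and set $M=1$ in this subsection. Reheating is described in the usual phenomenological way by a constant decay rate $\Gamma>0$. A fraction $\beta\in[0,1]$ of the energy goes into dust, of density $e_m$, and the rest into radiation, of density $e_r$:
\begin{align}
&\ddot\Phi+(3H+\Gamma)\dot\Phi+U_\Phi=e_m/\sqrt6,\\
&\dot e_r+4He_r=(1-\beta)\Gamma\dot\Phi^2,\\
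&\dot e_m+3He_m=\beta\Gamma\dot\Phi^2-\dot\Phi\,e_m/\sqrt6,\\
&3H^2=E\equiv\tfrac12\dot\Phi^2+U+e_r+e_m .
\end{align}
On the expanding branch these equations imply
\be
\dot E=-3H\left(\dot\Phi^2+\tfrac43e_r+e_m\right). \label{E}
\ee

At the UV de Sitter point, the eigenvalues of the linearised system are $-4H$, $-3H$ and the two roots of $\omega^2+(3H+\Gamma)\omega+U_{\Phi\Phi}=0$. Since $U_{\Phi\Phi}<0$, exactly one is positive, and the unstable manifold is a curve. We follow its branch towards smaller $\Phi$. Integrating the fluid equations from $t=-\infty$ shows that $e_r,e_m\ge0$ on it. By (\ref{E}), $E<U(\Phi_{\rm UV})$ at all finite times, so $\Phi$ never returns to $\Phi_{\rm UV}$. As $U$ diverges for $\Phi\to-\infty$, the solution stays in a compact set with $H>0$ and exists for all time. By LaSalle's invariance principle it approaches the set $\dot\Phi=e_r=e_m=U_\Phi=0$. The only such point available is the IR de Sitter point.

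The Jordan frame time and Hubble rate are given by $dt_J=e^{-\Phi/\sqrt6}dt$ and $H_J=e^{\Phi/\sqrt6}(H-\dot\Phi/\sqrt6)$. Compactness bounds $H_J$ and $R$, and hence also $dH_J/dt_J=R/6-2H_J^2$. We conclude that \emph{the two de Sitter points are joined by a solution of bounded curvature, whose cosmic time covers the whole real line in both frames}.

Let us check that the intermediate stage is the standard one. Near the minimum,
\be
U_{\Phi\Phi}=\frac1{3G_0}\left(\frac1{f_{RR}}+\frac R{f_R}-\frac{4f}{f_R^2}\right)
\ee
lies between two positive constants, on a neighbourhood that does not shrink as $\Lambda_0\to0$. The field is confined to this neighbourhood once $H$ is small, because $U\le3H^2$. Let $\psi=\Phi-\Phi_{\rm IR}$. For small fixed $\kappa>0$, the function $L=\frac12\dot\Phi^2+U-U_{\rm IR}+\kappa\psi\dot\Phi$ is comparable to $\dot\Phi^2+\psi^2$, and
\be
\dot L=-(3H+\Gamma-\kappa)\dot\Phi^2-\kappa\psi U_\Phi-\kappa(3H+\Gamma)\psi\dot\Phi+\frac{(\dot\Phi+\kappa\psi)e_m}{\sqrt6}\le-\kappa_1L+Ce_m^2 ,
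\ee
with positive constants $\kappa_1$ and $C$ independent of $\Lambda_0$. For small $\Lambda_0$, the solution eventually has $H<\kappa_1/24$. Since $e_m\le3H^2$ and $|\dot H|\le3H^2$, it then obeys
\be
\frac{d}{dt}\frac L{H^4}\le-\frac{\kappa_1}2\frac L{H^4}+9C .
\ee
After an exponentially decaying transient, $L=O(H^4)$, and so
\be
3H^2=U_{\rm IR}+e_r+e_m+O(H^4),\quad \dot e_r+4He_r=O(H^4),\quad \dot e_m+3He_m=O(H^4).
\ee
These are the $\Lambda$CDM equations, with $U_{\rm IR}\simeq\Lambda_0$. The dust density at the end of the transient vanishes with $\beta$, so a small $\beta$ gives a radiation era and sets the time of matter--radiation equality.

\subsection{Inflationary spectra}\label{spectra}

Define
\be
m^2=\frac{32\pi^2M^2}{3\nu\rho^2},\qquad z=\frac R{3m^2}=3\rho\nu\sigma x .
\ee
The Starobinsky model of mass $m$ has $f_{RR}=\rho^2\nu/4\pi$, $f_R=W_0(1+z)$, $D=W_0R$ and $s=2/z$. At first order in slow roll, (\ref{sr}) gives for it
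\be
N=\frac34\left[z-z_e-\ln\frac{1+z}{1+z_e}\right],\qquad A_s=\frac{3m^2}{128\pi^2M^2}\frac{z^4}{(1+z)^2},
\ee
where $z_e=2/\sqrt3$. For $N=55$ one has $z=78.1$. With $A_s=2.1\times10^{-9}$ \cite{Planck}, $n_s=1-6\epsilon_V+2\eta_V$ and $r=16\epsilon_V$, we get
\be
\rho\sqrt\nu=8.4\times10^5,\qquad n_s=0.965,\qquad r=0.0035 . \label{pred}
\ee
Thus $\rho\simeq1.0\times10^5$ in example (A) and $9.3\times10^4$ in example (B). Both values satisfy (\ref{C1}).

Our estimates bound the difference between (\ref{pred}) and the full model. In both examples, $0\le z\le80$ implies $x<4\times10^{-6}$. By (\ref{lowf}), (\ref{highf}), (\ref{bup}) and (\ref{Dlow}), $f_{RR}$ equals its Starobinsky value to three parts in $10^4$. The only exception is the range $x<10^4\mu$, or $z<10^{-22}$, which is too short to matter on integration. For $z\ge1$, the same accuracy therefore holds for $f_R$ and $Rf_R-f$. By (\ref{lowD}), (\ref{Dlow}) and (\ref{Dup}), $D_R$ is accurate to $0.8\%$ and $D$ to $0.4\%$. Inserted in (\ref{sr}), these errors change $\rho$ by at most $1\%$, $n_s$ by $10^{-3}$ and $r$ by $2\%$. The solution joining the two de Sitter points therefore has the observed amplitude and the spectra (\ref{pred}).

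\subsection{Other schemes and heavy fields}\label{other}

The results of this subsection are leading-order expansions at large $\rho$, without explicit error bounds. We neglect $\Lambda_0$ and the light masses, and let $a$ and $b$ be any smooth functions of $(\gamma,\ell)$ with $b(0,0)=\nu>0$. On the trajectory leaving the Gaussian fixed point, $\ell=\frac32\nu x+O(x^2)$ and $b=\nu+b_1x+O(x^2)$. Eqs.~(\ref{fR}) and (\ref{DR}) become
\be
G_0f_R\simeq1+z+\delta z^2,\qquad G_0D_R=1-\delta z^2+O(x^2)+O(\rho x^3),\qquad \delta=\frac{b_1}{3\rho\nu^2}.
\ee
Whenever $b_1>0$, there is thus an unstable de Sitter point at $z\simeq\sqrt{3/\delta}$, where $x\sim\rho^{-1/2}$.

Our flow has $b_1=15\nu-\frac{10}3(26+c)$. In the flow used by Ohta, the anomalous dimensions of the graviton, the ghosts and the matter fields are computed independently. For $N_S$ scalars, $N_D$ Dirac fermions and $N_V$ vectors, to first order,
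\be
b=\nu+10\,\ell+\tfrac13\left(5\eta_h-4\eta_c+\tfrac12N_S\eta_S-2N_D\eta_D+2N_V\eta_A\right),
\ee
where $\eta_A$ refers to the vectors. In units of $g/\pi$, the formulas of Refs.~\cite{DEP,Ohta} give $\eta_h=\frac{25}{24}-\frac1{60}N_S+\frac3{40}N_D+\frac3{10}N_V$ and $(\eta_c,\eta_S,\eta_D,\eta_A)=-(\frac{19}6,\frac43,\frac{39}{20},\frac34)$. Hence
\be
b_1=15\nu+71.5-3N_S+17.1\,N_D .
\ee
This is positive whenever $\nu>0$, because then $N_S<4N_D$. The UV de Sitter point therefore exists in that scheme too.

The parameter $\delta$ multiplies an $R^3$ term, whose effect on the spectra is known \cite{Huang,CLP}. For $1\ll z\ll1/|\delta|$ one has $U\propto1-2/z-2\delta z/3$ and $dN=\frac34dz/(1-\delta z^2/3)$. With $X^2=64N^2\delta/27$, integration gives
\be
n_s=1-\frac2NX\coth X,\qquad r=\frac{12}{N^2}\frac{X^2}{\sinh^2X},\qquad A_s=\frac{4N^2}{9\nu\rho^2}\frac{\sinh^2X}{X^2}. \label{cubic}
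\ee
This provides a check. For $(N_S,N_D,N_V)=(4,24,12)$, $\rho=1.106\times10^5$ and $N=60$, we find $\delta=1.0\times10^{-6}$. Relative to the quadratic action, $n_s$ then shifts by $-1.0\times10^{-4}$ and $r$ by $-0.29\%$. The numerical values tabulated in Ref.~\cite{Ohta} differ by $-0.9\times10^{-4}$ and $-0.29\%$.

A field with $m_i^2\gg K$ during inflation does not count in $\nu$, but its threshold factor adds $96\pi^2\nu_iM^2/m_i^2$ to $b_1$. Heavy bosons therefore raise $n_s$. For instance, add to example (A) thirty bosonic degrees of freedom of mass $M/2$, for which $K/m_i^2\simeq0.02$ at horizon exit. At $N=55$, Eq.~(\ref{cubic}) gives $\rho\simeq8.7\times10^4$ and $\delta\simeq-1.0\times10^{-4}$. The tilt rises by $0.009$, which brings it to the value $0.974\pm0.003$ obtained from ACT combined with other data \cite{ACT}. Such masses violate (\ref{C1}), so our global results do not cover this case.

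\subsection{Matter with an excess of bosons}

We finally show that no choice of $\rho$ can replace the fermion excess. We return to the identification (\ref{old}), with arbitrary $\rho>0$, and take massless fields with
\be
-10^3\le\nu\le-1,\qquad 0\le c\le10^3 . \label{bosons}
\ee
This includes pure gravity. Consider a trajectory passing through a point $K_T$ with $0<\gamma,\lambda\le10^{-20}$, and follow it to any higher scale within the regular region. The observed trajectory has such a point, with $g\sim\lambda\sim10^{-60}$ \cite{RW}. We call a curvature a slow-roll point if
\be
f_R>0,\qquad U>0,\qquad \epsilon_V\le\tfrac1{48},\qquad |\eta_V|\le\tfrac13 .
\ee

Two general inequalities hold at such a point, where $|s|\le1/4$. First, substituting $D_R=f_R-Rf_{RR}$ in (\ref{sr}) gives
\be
\frac{Rf_{RR}}{f_R}\ge\frac{2+s}{5/2+3s}>\frac12 . \label{half}
\ee
Second, $(R-4\Lambda)^2\ge0$ is equivalent to $R^2\ge8g\lambda f$, and $f=(1+s)(Rf_R-f)$ is positive. The tensor spectrum therefore obeys
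\be
{\cal P}_t=\frac{128}3G_0^2U=\frac8{3\pi}\frac{1+s}{(2+s)^2}\frac{R^2}f\ge1.66\,g\lambda . \label{Pt}
\ee
This turns the small-$g$ estimate ${\cal P}_t\propto g\lambda$ of Ref.~\cite{HS} into a bound that is valid for any flow.

Along our trajectory $p>0$. While $V>0$ we have $y>1$ and $b<\nu\le-1$, so $V$ increases and stays positive. Integrating (\ref{flow}), and using that $W$ increases, we find
\be
g\lambda=\frac V{W^2}\ge9\pi\left[\gamma^2-\gamma(K_T)^2\right]. \label{gl}
\ee
It remains to exclude slow roll at small $\gamma$, including any return of the trajectory to small $\gamma$ near its singularity.

We claim that $\Psi=\ln\gamma+7\min(1+\ell,\frac1{20})$ increases whenever $\gamma\le10^{-5}$. If $y\le20$, then $p<1$ and $\gamma$ increases. If $y\ge20$, then (\ref{j}) gives $10\gamma y(3+p)\le\frac{10}{13}(1+p)$, so that
\be
\ell'\ge\left(0.95-\tfrac{10}{13}\right)(1+p)-0.03>\frac{1+p}7 ,
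\ee
and $1-p+7\ell'>0$. This proves the claim. Once $\gamma$ has reached $10^{-5}$, it therefore stays above $10^{-5}e^{-7/20}>7\times10^{-6}$.

Suppose that a slow-roll point has $\gamma<7\times10^{-6}$. Then $\gamma<10^{-5}$ at all scales between $K_T$ and that point. On this range $|\ell|$ cannot cross $4\times10^{-5}|\nu|$, since at that value $|b|<1.04|\nu|$ and (\ref{ell}) gives $\ell'>0$. It follows that $p<0.011$ and $|u|<5\times10^{-5}|\nu|$. By (\ref{dab}), $|a'|<2$ and $b'<10^{-3}|b|$. Eqs.~(\ref{fR}) and (\ref{fRR}) with $\sigma=1$ now give
\be
Rf_{RR}-\tfrac12f_R=W\left[-\tfrac12+\tfrac32p+\gamma a'+3\rho\gamma\left(\tfrac12b+b'\right)\right]<0
\ee
for every $\rho>0$, which contradicts (\ref{half}).

Every slow-roll point thus has $\gamma\ge7\times10^{-6}$, and (\ref{Pt}) and (\ref{gl}) imply
\be
{\cal P}_t>2\times10^{-9}\qquad\text{for all }\rho>0 .
\ee
The constant is not optimal, but it is more than twenty-five times the observational limit ${\cal P}_t<0.036A_s$ \cite{BK}.

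\section{Discussion}

We have shown that the RG improved Einstein--Hilbert action can describe the whole history proposed in Ref.~\cite{HS} with fluctuations of the observed size. The Universe leaves a weakly coupled de Sitter point, inflates, reheats and follows $\Lambda$CDM towards a second de Sitter point. The underlying trajectory has the measured $G_0$ and $\Lambda_0$ and is asymptotically safe. No inflaton or independent $R^2$ coupling is introduced, and the scalar amplitude fixes $\rho$.

Following the history to its end reveals a requirement that inflation alone does not. At large $\rho$, the sign of $f_{RR}$ at each curvature is set by the fermion excess at the corresponding scale. Fermions must therefore dominate today as well as during inflation. This fails for the Standard Model and holds for the extensions of Section \ref{low}.

These are statements about a definite model. RG improvement is a prescription, and we have not derived the identification (\ref{new}) or the large value of $\rho$ from the full effective action. The Standard Model tachyon may accordingly indicate a failure of the prescription at low curvature rather than a need for new particles. Matter interactions are omitted, $\Gamma$ and $\beta$ are inputs, and we have not computed the abundance of the extra fermions. Bounded curvature and infinite cosmic time also do not imply geodesic completeness, which already fails for the flat slicing of de Sitter space.

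Three cases remain open. The tensor bound does not cover $\nu=0$. For flows with independent anomalous dimensions, we have found the UV de Sitter point only in the large-$\rho$ expansion. Finally, the global analysis should be extended to the heavy thresholds of Section \ref{other}, since these would be needed if a larger spectral index is confirmed.

\end{document}
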